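\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\Otilde}{\widetilde{O}}
\newcommand*{\lca}{\operatorname{lca}}
\newcommand*{\ddown}{d^{\downarrow}}
\newcommand*{\head}[1]{\textbf{\textsf{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Simpler Deterministic Single-Source\\ Distance Sensitivity Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s$ be a fixed source in an undirected graph with $n$ vertices and $m$ edges, and let $d(s,t,e)$ be the distance from $s$ to $t$ after the edge $e$ fails.
The Single-Source Replacement Paths (SSRP) problem asks for all these values.
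A Single-Source Distance Sensitivity Oracle (Single-Source DSO) stores them compactly and retrieves them on demand.

Bilò, Cohen, Friedrich, and Schirneck [ESA 2021] constructed deterministic Single-Source DSOs of size $O(M^{1/2}n^{3/2})$ with $\Otilde(1)$ query time for integer edge weights in $[1,M]$.
Their preprocessing takes time $\Otilde(Mn^\omega)$, where $\omega$ is the matrix multiplication exponent, or $\Otilde(m\sqrt n+n^2)$ with a combinatorial algorithm if the graph is unweighted.
It rests on derandomizing two earlier SSRP algorithms.

We give a short proof of this theorem that uses no earlier SSRP algorithm, no recursion, and no greedy hitting sets.
In the weighted case, one all-pairs distance computation and one sweep per target suffice.
In the unweighted case, we combine ideas of Harada and Izumi and of Harada and Terao [arXiv 2026] and run Dijkstra's algorithm once per tree edge.
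The size of the oracle follows from one inequality on subtree sizes, for edge and vertex failures alike.

The proof also gives slightly better bounds.
The combinatorial preprocessing loses its logarithmic factors, and the query time can be made constant without increasing the space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a link of a network breaks, one would like to know the new distances without recomputing them.
We consider this task for a fixed source $s$ in an undirected graph $G$ with $n$ vertices and $m$ edges.
It comes in an algorithmic form, the \emph{Single-Source Replacement Paths} (SSRP) problem, and as a data structure, the \emph{Single-Source Distance Sensitivity Oracle} (Single-Source DSO).

\head{The SSRP Problem.}
The \emph{replacement distance} $d(s,t,e)$ is the distance from $s$ to $t$ in $G-e$.
Only the edges of a shortest path tree rooted in $s$ matter, so solving SSRP means computing $O(n^2)$ such values.
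Grandoni and Vassilevska Williams~\cite{GV20} do so in time\footnote{The notation $\Otilde$ hides polylogarithmic factors, and $\omega\ge2$ is the matrix multiplication exponent. We call an algorithm \emph{algebraic} if it uses fast matrix multiplication and \emph{combinatorial} otherwise.} $\Otilde(Mn^\omega)$ for integer weights in $[1,M]$.
For unweighted graphs, Chechik and Cohen~\cite{CC19} achieve $\Otilde(m\sqrt n+n^2)$ combinatorially.
The latter result was simplified by Gupta, Jain, and Modi~\cite{GJM20}, and again by Harada and Izumi~\cite{HI26}.
All four algorithms use random sampling.
Bilò, Cohen, Friedrich, and Schirneck~\cite{BCFS21} derandomized the first two.

\head{Single-Source DSOs.}
An oracle has to return $d(s,t,e)$ when given $(t,e)$, preferably using much less space than the full table.
For unweighted graphs, size $\Otilde(n^{3/2})$ was obtained with $\Otilde(\sqrt n)$ query time in~\cite{BCGLPP18} and with $\Otilde(1)$ query time by Gupta and Singh~\cite{GS18}.
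Bilò et al.~\cite{BCFS21} compress the SSRP output to $O(M^{1/2}n^{3/2})$ words and prove that $\Omega(\min\{M^{1/2}n^{3/2},n^2\})$ bits are necessary.
Their main theorem~\cite[Theorem~3]{BCFS21} joins this compression with the two derandomized algorithms.

\subsection{Our Contribution}

We reprove the main theorem of~\cite{BCFS21} together with both of its ingredients.
Each of our Theorems~\ref{thm:ssrp}--\ref{thm:main} implies the theorem with the same number there.
The largest simplification concerns the SSRP algorithms, which we develop from scratch in Section~\ref{sec:ssrp}.

\begin{theorem}
\label{thm:ssrp}
SSRP on undirected graphs can be solved deterministically
\begin{enumerate}
\item[(i)] by a combinatorial algorithm in time $O(m\sqrt n+n^2)$ if the graph is unweighted;
\item[(ii)] by one all-pairs distance computation on $G$ and $O(Mn^2\log n)$ further steps, and hence in time $\Otilde(Mn^\omega)$, if the weights are integers in $[1,M]$.
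\end{enumerate}
\end{theorem}

The compression is the subject of Section~\ref{sec:reduction}.

\begin{theorem}
\label{thm:reduction}
Let $G$ be undirected with integer weights in $[1,M]$.
From a shortest path tree rooted in $s$ and the replacement distances for its edges, a deterministic combinatorial algorithm constructs in time $O(n^2)$ a Single-Source DSO with size $O(M^{1/2}n^{3/2})$ and query time $O(1)$.
Given the replacement distances for failing vertices instead, it constructs an oracle for vertex failures with the same bounds.
\end{theorem}

Running one algorithm after the other yields the main theorem.

\begin{theorem}
\label{thm:main}
Undirected graphs admit deterministic Single-Source DSOs with $O(1)$ query time and
\begin{enumerate}
\item[(i)] size $O(n^{3/2})$ and combinatorial preprocessing in time $O(m\sqrt n+n^2)$ if they are unweighted;
\item[(ii)] size $O(M^{1/2}n^{3/2})$ and algebraic preprocessing in time $\Otilde(Mn^\omega)$ if the weights are integers in $[1,M]$.
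\end{enumerate}
\end{theorem}

The query time stated in~\cite{BCFS21} is $\Otilde(1)$.
For that bound a binary search is enough, and Section~\ref{sec:constant} can be skipped.
We do not revisit the other results of~\cite{BCFS21}, such as the lower bound, path reporting, or the randomized oracle for sparse graphs.

\subsection{Comparison with Previous Work}

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
\textbf{Preprocessing} & \textbf{Space} & \textbf{Query} & \textbf{Weights} & \textbf{Reference}\\
\midrule
$\Otilde(m\sqrt n+n^2)$ & $O(n^{3/2})$ & $\Otilde(1)$ & unit & \cite{BCFS21}\\
$\Otilde(m\sqrt n+n^2)$ & $O(n^{5/3})$ & $O(1)$ & unit & \cite{BCFS21}\\
$\Otilde(m\sqrt n)$ & $\Otilde(n^{3/2})$ & $\Otilde(1)$ & unit & \cite{DG22}\\
$O(m\sqrt n+n^2)$ & $O(n^{3/2})$ & $O(1)$ & unit & Theorem~\ref{thm:main}\\
\midrule
$\Otilde(Mn^\omega)$ & $O(M^{1/2}n^{3/2})$ & $\Otilde(1)$ & $[1,M]$ & \cite{BCFS21}\\
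$\Otilde(Mn^\omega)$ & $O(M^{1/3}n^{5/3})$ & $O(1)$ & $[1,M]$ & \cite{BCFS21}\\
$\Otilde(Mn^\omega)$ & $O(M^{1/2}n^{3/2})$ & $O(1)$ & $[1,M]$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Deterministic Single-Source DSOs for undirected graphs. The upper four are combinatorial, the lower three algebraic.}
\label{tab:comparison}
\end{table}

Table~\ref{tab:comparison} lists the bounds, and we now compare the proofs.
For unweighted graphs, Bilò et al.~\cite{BCFS21} build hitting sets for three families of paths, verify that these preserve the four-case analysis of~\cite{CC19}, and then invoke that algorithm.
Dey and Gupta~\cite{DG22} give a different deterministic construction, which recurses on tree separators and treats jumping and departing paths separately.
It is faster than ours on sparse graphs, but is stated only for unit weights and with $\Otilde(n^{3/2})$ space.
The simplest SSRP algorithm with running time $\Otilde(m\sqrt n+n^2)$ that we know of is the randomized one of Harada and Izumi~\cite{HI26}.
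We keep its auxiliary graph and remove the sampling and the $\Theta(\log n)$ distance scales.

For weighted graphs, we know of no deterministic proof other than the one in~\cite{BCFS21}.
It follows the recursion of~\cite{GV20} into subtree and subpath problems.
Along the way it computes all-pairs shortest paths in many subgraphs, contracts graphs onto greedy hitting sets, and calls the replacement paths algorithm of~\cite{CN20}.
Section~\ref{sec:algebraic} needs only the distance matrix of $G$.

The layout of our oracle, with its near case, two far cases, and break points, is taken from~\cite{BCFS21}, which builds on~\cite{GS18}.
What changes is the space analysis.
In~\cite{BCFS21}, one selects representative paths, splits them into short and long ones, and shows that initial pieces of the long detours are disjoint.
Vertex failures need a second argument about triples of paths.
We look at one arbitrary replacement path and treat both failure types at once.

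\subsection{Techniques}

\head{One layer per failure.}
Our pivots are the vertices whose depth lies in the least populated residue class modulo $\lceil\sqrt n\rceil$.
This is the \emph{modulo-layer hitting set} that Harada and Terao~\cite{HT26} introduced for replacement paths between a single pair of vertices.
We observe that in the auxiliary graph of~\cite{HI26}, which extends one from~\cite{GJM20}, the first pivot layer below a failure can serve all deeper targets, however distant.
A single layer may be large, but the layers used along one tree path have total size at most $n$, counted with multiplicity.

\head{Few edges matter.}
Malik, Mittal, and Gupta~\cite{MMG89} express a replacement distance as a minimum over the edges that cross a cut of the shortest path tree, and evaluate these minima with a sweep; see also~\cite{HS01}.
Doing this for every target costs $\Otilde(mn)$.
We show that one set of $O(Mn)$ edges attains the minima for all targets and all failures.

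\head{Charging to subtree sizes.}
Move the failure down the tree path to a target.
Whenever the replacement distance drops but remains $\delta$ above the original distance, the subtree at the failure must have lost $\delta/(2M)$ vertices.
As in the size bound of Parter and Peleg~\cite{PP16} for fault-tolerant BFS structures, a sum $1+2+\dots+k$ then produces the square root.
Like the argument in~\cite{BCFS21}, ours exploits that a detour can be walked backwards.

\paragraph{Open problems.}
Is there an equally short construction that avoids the $n^2$ term, as~\cite{DG22} does, while keeping $O(n^{3/2})$ space and constant query time?
Does one all-pairs distance computation also suffice for vertex failures?

\section{Preliminaries}
\label{sec:prelims}

The graph $G=(V,E,w)$ is simple and undirected, with integer weights in $[1,M]$.
We assume it is connected, since only the component of $s$ matters.
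As in~\cite{BCFS21}, $M$ is polynomial in $n$ and space is counted in words of $O(\log n)$ bits.
Arithmetic on words takes constant time.
We write $d(u,v)$ for the distance in $G$, $w(R)$ for the length of a path $R$, and $R[u..v]$ for a subpath.
For a failing edge or vertex $f$, a \emph{replacement path} is a shortest $s$-$t$-path in $G-f$.
Its length is $d(s,t,f)$, which is $\infty$ if there is no such path.

Fix a shortest path tree $T$ rooted in $s$.
The path from $s$ to $t$ in $T$ is $P(s,t)$, and its number of edges is the \emph{depth} $h(t)$.
The set $T_v$ consists of $v$ and its descendants.
Besides breadth-first search and Dijkstra's algorithm, we use two published results, both of which are also used in~\cite{BCFS21}.
\begin{itemize}
\item A rooted tree can be preprocessed deterministically in $O(n)$ time and space so that the lowest common ancestor $\lca(u,v)$ is found in constant time~\cite{BF00}.
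\item All pairwise distances of an undirected graph with integer weights in $[1,M]$ can be computed deterministically in time $\Otilde(Mn^\omega)$. This is due to Shoshan and Zwick~\cite{SZ99}, with a correction in~\cite{EWS17}.
\end{itemize}

Let $L=\lceil\sqrt n\rceil$.
Following~\cite{HT26}, choose the residue $r$ for which
\[
D=\{x\in V \mid h(x)\equiv r \pmod L\}
\]
is smallest, and call the members of $D$ \emph{pivots}.
Then $|D|\le n/L\le\sqrt n$, and any $L$ consecutive vertices of a path $P(s,t)$ include a pivot.
We also need a standard fact about undirected graphs, cf.~\cite{MMG89,HS01}.

\begin{lemma}
\label{lem:subtree}
Let $u$ be the parent of $v$ and let $y,t\in T_v$.
No shortest $y$-$t$-path in $G$ contains $u$.
\end{lemma}

\begin{proof}
The tree paths from $u$ to $y$ and to $t$ are shortest paths that pass through $v$.
Thus $d(y,t)\le d(y,v)+d(v,t)<d(y,u)+d(u,t)$.
\end{proof}

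\section{From SSRP to Single-Source DSOs}
\label{sec:reduction}

We first prove Theorem~\ref{thm:reduction} with query time $O(\log n)$.
The oracle stores $T$ with its depths and distances $d(s,\cdot)$, and the LCA data structure.
A query $(t,f)$ in which $f$ is not on $P(s,t)$ is recognized in constant time and has the answer $d(s,t)$.
If $f=t$, the answer is $\infty$.

For the other queries, fix the target $t$ and write $P(s,t)=(v_0,\dots,v_{h(t)})$.
For $1\le i\le h(t)$, let
\[
f_i=\begin{cases}\{v_{i-1},v_i\}&\text{for edge failures,}\\ v_{i-1}&\text{for vertex failures,}\end{cases}
\qquad d_i=d(s,t,f_i),\qquad n_i=|T_{v_i}|.
\]
In both models, a path that avoids $v_{i-1}$ avoids $f_i$, and the index of a queried failure can be read off its depth.

Let $x=v_\ell$ be the last vertex of $P(s,t)$ in $D\cup\{s\}$; we store it with $t$.
For $i\le\ell$, the tree path from $x$ to $t$ avoids $f_i$, so
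\[
d_i\le \hat d_i:=d(s,x,f_i)+d(x,t).
\]
As in~\cite{BCFS21}, there are three kinds of indices.

\paragraph{Near case: $i>\ell$.}
There are fewer than $L$ such indices, and we keep their values $d_i$ in an array.

\paragraph{Far case I: $i\le\ell$ and $d_i=\hat d_i$.}
Every pivot gets an array of all its own replacement distances, which takes $O(n|D|)=O(n^{3/2})$ space in total.
Since $d(x,t)=d(s,t)-d(s,x)$, every value $\hat d_i$ is then available in constant time.

\paragraph{Far case II: $i\le\ell$ and $d_i<\hat d_i$.}
These values are non-increasing, as observed in~\cite{BCFS21}.
We include the proof.

\begin{lemma}
\label{lem:monotone}
If $i$ is in far case II and $i<j\le\ell$, then $d_j\le d_i$.
\end{lemma}

\begin{proof}
Let $R$ be a replacement path for $f_i$ and suppose it contains $v_{j-1}$.
The tree path from $v_{j-1}$ to $t$ is a shortest path, visits $x$, and avoids $f_i$.
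Substituting it for $R[v_{j-1}..t]$ shows $\hat d_i\le w(R)=d_i$, a contradiction.
So $R$ avoids $v_{j-1}$ and thus $f_j$.
\end{proof}

An index in far case II is a \emph{break point} if no smaller index in far case II has the same replacement distance.
We store the break points $i$ in a sorted array, along with their values $d_i$.
By Lemma~\ref{lem:monotone}, these values strictly decrease.
The next lemma limits how often replacement distances can decrease.
It applies to all indices and does not involve pivots.

\begin{lemma}
\label{lem:descent}
If $i<j$ and $d_j<d_i$, then $d_j-d(s,t)\le 2M(n_{i-1}-n_j)$.
\end{lemma}

\begin{proof}
Let $R$ be a replacement path for $f_j$ and put $a=v_{i-1}$.
Every $s$-$t$-walk shorter than $d_i$ contains $a$, so $R$ does.
Moreover, $R[a..t]$ stays inside $T_a$.
Indeed, if it had a vertex $z\notin T_a$, then $P(s,z)$ followed by $R[z..t]$ would avoid $a$ and have length at most $w(R)<d_i$.

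Let $y$ be the first vertex of $R[a..t]$ in $T_{v_j}$, and let $\lambda=w(R[a..y])$.
The vertices of $R[a..y]$ other than $y$ lie in $T_a\setminus T_{v_j}$, which gives $\lambda\le M(n_{i-1}-n_j)$.
Now follow $P(s,a)$, then $R[a..y]$, and then a shortest $y$-$t$-path in $G$.
All three parts avoid $f_j$, the last one by Lemma~\ref{lem:subtree}.
As $G$ is undirected, $d(y,t)\le\lambda+d(a,t)$.
Therefore,
\[
d_j\le d(s,a)+2\lambda+d(a,t)=d(s,t)+2\lambda.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:count}
The target $t$ has $O(\sqrt{Mn})$ break points.
\end{corollary}

\begin{proof}
Let $i_1<\dots<i_k$ be the break points.
Their values are strictly decreasing integers that are at least $d(s,t)$, so $d_{i_q}-d(s,t)\ge k-q$.
Lemma~\ref{lem:descent} yields
\[
\frac{(k-1)(k-2)}{2}=\sum_{q=2}^k(k-q)\le 2M\sum_{q=2}^k\big(n_{i_{q-1}-1}-n_{i_q}\big)\le 4Mn.
\]
For the last step, write the $q$-th term as the sum of the differences $n_{j-1}-n_j$ over $i_{q-1}\le j\le i_q$.
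Each $j$ occurs for at most two values of $q$, and the differences are positive with total at most $n$.
\end{proof}

To answer a query $(t,f_j)$ with $j>\ell$, we look up $d_j$.
If $j\le\ell$, we find the last break point $i\le j$ by binary search and return $\min\{\hat d_j,d_i\}$, or just $\hat d_j$ if there is no such $i$.
Neither candidate is smaller than $d_j$, where we use Lemma~\ref{lem:monotone} for $d_i$.
In far case I, the first candidate equals $d_j$.
In far case II, the second one exists and equals $d_j$, since the values of that case change only at break points.

Each target needs $O(L+\sqrt{Mn})$ space in addition to the arrays of the pivots, so the total is $O(M^{1/2}n^{3/2})$.
One scan of $P(s,t)$ per target fills all arrays in $O(n^2)$ time.

\subsection{Extension to Constant Query Time}
\label{sec:constant}

Lemma~\ref{lem:descent} also says that break points are well spread when located by subtree size.
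This lets us replace the binary search by a trie of depth three.
We assume $M\le n$, as otherwise the full table fits into the space bound.

Number the break points of $t$ from the bottom, $b_1>\dots>b_k$, and give $b_q$ the \emph{key} $p_q=n_{b_q-1}$.
Then $1\le p_1<\dots<p_k\le n$.
The last break point $i\le j$ is the one with the smallest key that is at least $n_{j-1}$.
We store all subtree sizes, so $n_{j-1}$ is known from $f_j$.
Applying Lemma~\ref{lem:descent} to $b_{q+2}<b_{q+1}$ and using $n_{b_{q+1}}\ge p_q$ gives
\begin{equation}
\label{eq:spacing}
q\le d_{b_{q+1}}-d(s,t)\le 2M(p_{q+2}-p_q)\qquad\text{for }1\le q\le k-2.
\end{equation}

Let $K=\lceil\sqrt{Mn}\rceil$.
Cut $(0,n]$ into $K$ left-open intervals of equal length, the \emph{cells} of level~1.
On levels 1 and 2, every cell that contains a key is cut into $\lceil\sqrt{K/q}\rceil$ equal cells of the next level, where $p_q$ is its smallest key.
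A key is the smallest one in at most one cell per level, and $k=O(K)$ by Corollary~\ref{cor:count}.
Hence the number of cells is at most
\[
K+2\sum_{q=1}^k\big(1+\sqrt{K/q}\,\big)\le K+2k+4\sqrt{Kk}=O(K).
\]

Consider a cell of level 3 with smallest key $p_q$.
Both cells above it contain $p_q$, so each was cut into at least $\sqrt{K/q}$ parts.
The length of the cell is thus at most $(n/K)(q/K)\le q/M$.
If $p_{q+4}$ exists, then $p_{q+4}-p_q>q/M$ by~\eqref{eq:spacing}.
So every uncut cell contains at most four keys.

A cut cell stores an array of its parts, and an uncut cell stores a pointer to the first key beyond its left endpoint, if any.
All endpoints are fractions of $O(\log n)$-bit integers.
A query reaches the uncut cell containing $n_{j-1}$ with at most three array accesses and then inspects at most five keys.
Each level is built in one left-to-right pass over cells and keys, which takes $O(K)=O(n)$ time per target.
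This completes the proof of Theorem~\ref{thm:reduction}.

\section{Deterministic Single-Source Replacement Paths Algorithms}
\label{sec:ssrp}

It remains to prove Theorem~\ref{thm:ssrp}.
Throughout, $e=\{u,v\}$ is an edge of $T$ with $u$ the parent of $v$.

\subsection{The Combinatorial Algorithm}
\label{sec:combinatorial}

Let $G$ be unweighted, so that $h(t)=d(s,t)$.
For a pivot $x$, let $\ddown(x,t)$ be the distance from $x$ to $t$ in the subgraph induced by the vertices of depth at least $h(x)$.
One breadth-first search per pivot computes these distances in total time $O(m\sqrt n)$.

For a tree edge $e$, let $\ell_e$ be the smallest integer with $\ell_e\ge h(v)$ and $\ell_e\equiv r\pmod L$.
All vertices of depth $\ell_e$ are pivots.
We define a weighted digraph $H_e$ on $V$ by listing the arcs into each vertex $t\ne s$.
The three types are modeled on those in~\cite{HI26}.
\begin{itemize}
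\item \head{Base arc.} If $t\notin T_v$, there is an arc $(s,t)$ of weight $d(s,t)$.
\item \head{Near arcs.} If $t\in T_v$ and $h(t)\le\ell_e$, there is an arc $(y,t)$ of weight $1$ for each edge $\{y,t\}\ne e$ of $G$.
\item \head{Far arcs.} If $t\in T_v$ and $h(t)>\ell_e$, there is an arc $(x,t)$ of weight $\ddown(x,t)$ for each vertex $x$ of depth $\ell_e$ for which this is finite.
\end{itemize}
The algorithm computes the distances from $s$ in every $H_e$ and outputs them.

\begin{lemma}
\label{lem:auxiliary}
The distance from $s$ to $t$ in $H_e$ is $d(s,t,e)$.
\end{lemma}

\begin{proof}
Each arc stands for a path of the same length in $G-e$.
For the far arcs, this is because $h(u)<\ell_e$.
So the distance in $H_e$ is at least $d(s,t,e)$.

For the converse, let $R$ be a replacement path to some $t\ne s$.
By induction on $d(s,t,e)$, it suffices to find a vertex $z\ne t$ on $R$ and an arc $(z,t)$ of weight at most $w(R[z..t])$.
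If $t\notin T_v$, take $z=s$.
If $t\in T_v$ and $h(t)\le\ell_e$, take the predecessor of $t$ on $R$.
Otherwise, take the last vertex $z$ of $R$ with $h(z)\le\ell_e$.
The depth grows by at most one along an edge, so $h(z)=\ell_e$.
All later vertices are deeper, whence $\ddown(z,t)\le w(R[z..t])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssrp}\,(i)]
We count the arcs into a fixed vertex $t$ over all graphs $H_e$.
There are fewer than $n$ base arcs.
The other arcs require $e$ to lie on $P(s,t)$.
Near arcs occur only if $h(t)\le\ell_e<h(v)+L$, that is, for at most $L$ edges $e$, so there are at most $L\deg(t)$ of them.
At most $L$ edges of $P(s,t)$ share a value of $\ell_e$.
Each pivot is therefore the tail of at most $L$ far arcs into $t$, which makes at most $L|D|\le n$ far arcs.

Summing over $t$, the graphs $H_e$ have $O(m\sqrt n+n^2)$ arcs in total and can be built within that time.
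Arc weights and finite distances are integers below $n$.
With an array of $2n$ buckets as its priority queue~\cite{Dial69}, Dijkstra's algorithm handles $H_e$ in time linear in $n$ plus the number of arcs.
\end{proof}

\subsection{The Algebraic Algorithm}
\label{sec:algebraic}

Now let the weights be integers in $[1,M]$.
A \emph{link} is an ordered pair $(a,b)$ such that $\{a,b\}$ is an edge of $G$ but not of $T$.
Its \emph{cost} is $c(a,b)=d(s,a)+w(a,b)$.
It \emph{enters} $T_v$ if $a\notin T_v$ and $b\in T_v$.
Equivalently, $v$ lies on $P(s,b)$ and is deeper than $\lca(a,b)$.

Group the links by their endpoint $b$ and their cost.
From each group, keep one link for which $\lca(a,b)$ has minimum depth, and let $F$ be the set of kept links.
The formula below is that of~\cite{MMG89}, except that it ranges only over $F$.

\begin{lemma}
\label{lem:links}
We have $|F|\le(2M+1)n$.
For every tree edge $e=\{u,v\}$ and every $t\in T_v$,
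\[
d(s,t,e)=\min\{\,c(a,b)+d(b,t)\mid (a,b)\in F\text{ enters }T_v\,\},
\]
where the minimum of the empty set is $\infty$.
\end{lemma}

\begin{proof}
Since $|d(s,a)-d(s,b)|\le w(a,b)\le M$, the cost $c(a,b)$ is an integer between $d(s,b)$ and $d(s,b)+2M$.
So there are at most $2M+1$ groups for each $b$.

If $(a,b)$ enters $T_v$, consider the walk formed by $P(s,a)$, the link, and a shortest $b$-$t$-path in $G$.
It has length $c(a,b)+d(b,t)$, and it avoids $e$ because of $a\notin T_v$ and Lemma~\ref{lem:subtree}.

Conversely, $e$ is the only tree edge between $T_v$ and its complement.
A replacement path must therefore use a link $(a,b)$ that enters $T_v$, and it has length at least $c(a,b)+d(b,t)$.
The link $(a',b)$ kept from the same group has the same cost.
It also enters $T_v$, as $h(\lca(a',b))\le h(\lca(a,b))<h(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssrp}\,(ii)]
Compute all pairwise distances in $G$, and find $F$ in time $O(m+Mn)$ with one LCA query per link.
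Fix a target $t$ with $P(s,t)=(v_0,\dots,v_{h(t)})$.
A link $(a,b)$ enters $T_{v_i}$ exactly for the indices in the interval
\[
h(\lca(a,b))<i\le h(\lca(b,t)).
\]
Sweep over $i=1,\dots,h(t)$ and maintain, in a balanced search tree, the values $c(a,b)+d(b,t)$ of those links in $F$ whose interval contains $i$.
By Lemma~\ref{lem:links}, the smallest value in step $i$ is $d(s,t,\{v_{i-1},v_i\})$.
Each link is inserted and deleted at most once.
The sweep thus takes $O(Mn\log n)$ time, and all targets together take $O(Mn^2\log n)$.
\end{proof}

Theorem~\ref{thm:main} follows by passing the output of either algorithm to Theorem~\ref{thm:reduction}, whose $O(n^2)$ running time is within both preprocessing bounds.

\end{document}
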